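# A short proof of the classification of low-dimensional isometric actions of Sp(k,l)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sedano-Mendoza classified the analytic isometric actions of $Sp(k,l)$, with a dense orbit, on complete pseudo-Riemannian manifolds of finite volume and dimension at most $n(2n+5)$, where $n=k+l\ge3$. We give a short proof that needs only smoothness and does not use Gromov's theory of rigid geometric structures. Recurrence and a sign argument show that the integrability tensor of the normal bundle to the orbits is parallel. If this tensor is nonzero, the Jacobi identity identifies the bundle of adapted frames with $H/\Gamma$. The finite covering and the automorphism in the original statement turn out to be unnecessary.

## 1. Introduction

Let $n=k+l$, $G=Sp(k,l)$ and $K=Sp(1)$. Let $H$ be $Sp(k+1,l)$ or $Sp(k,l+1)$, containing $G\times K$ block-diagonally. All these groups are connected and simply connected. The invariant form $\beta(Y,Z)=-\frac12\operatorname{Re}\operatorname{tr}(YZ)$ gives an orthogonal decomposition
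$$\mathfrak h=\mathfrak g\oplus\mathfrak k\oplus V,\qquad V=\mathbb H^{k,l}.$$
For nonzero real $c,b$, let $m_{c,b}$ be the right $H$-invariant metric on $K\backslash H$ that equals $c\beta|_{\mathfrak g}\oplus b\beta|_V$ at the base point. It is also invariant under left translation by $G$. These metrics differ by constant rescalings along the $G$-orbits and their orthogonal complements.

**Theorem A.** *Let $k,l\ge1$ and $n\ge3$. Let $(M,m)$ be a connected, geodesically complete, smooth pseudo-Riemannian manifold of finite volume, with $0<\dim M\le n(2n+5)$. Suppose that $G$ acts on $M$ smoothly and isometrically, with a dense orbit. Then one of the following holds.*

1. *The universal cover $\widetilde M$ is $G$-equivariantly isometric to a product $(G,c\beta)\times N$, where $c\neq0$ and $N$ is complete and simply connected.*
2. *$M$ is $G$-equivariantly isometric to $(K\backslash H/\Gamma,\,m_{c,b})$, for one of the two groups $H$, a lattice $\Gamma\subset H$ and some $c,b\ne0$.*

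### Previous results

For analytic manifolds and actions, with conclusion 2 holding up to a finite covering and an automorphism of $G$, this is the main theorem of Sedano-Mendoza [SM, Theorem 1.4]. His proof, the only one I know of, follows the method developed by Ólafsson and Quiroga-Barranco for $SO_0(p,q)$ and $U(p,q)$ [OQ1, OQ2]. The later general results of [Q2] use the same method and also assume analyticity.

That proof starts from Gromov's centralizer and open-dense theorems [Gr] and the extension of analytic local Killing fields. It then determines the Lie algebra of Killing fields that centralize $G$. This requires decomposing $\mathfrak{so}(4k,4l)$, computing brackets between the summands, treating the possible radicals case by case, and invoking Berger's classification of symmetric pairs. Finally it computes the isometry group of $K\backslash H$, up to finite index, in order to descend from $\widetilde M$ to $M$.

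### What is new

The proof below uses none of these steps and constructs no additional Killing fields on $M$. It rests on two observations.

- The element $-1\in G$ acts as $-1$ on $V$ and trivially on $\mathfrak g$. This forces the integrability tensor of the normal bundle to be parallel (Step 2).
- On the resulting bundle of adapted frames, the only unknown part of the brackets of the natural vector fields is $\mathfrak k$-valued. Since $n\ge3$, the Jacobi identity determines it (Step 5).

The result is also stronger: it needs no analyticity, finite covering or automorphism. The proof occupies Sections 2 and 3. Section 4, which is not needed for Theorem A, gives short proofs of sharper forms of [SM, Theorems 1.1 and 1.2].

Several ingredients are known, and I prove them here to keep the argument self-contained. Lemma 2 is a tensor form of Zimmer's embedding theorem [Z2]; see also [BFM]. The conclusion of Step 1 is due to Szaro, Zeghib and Quiroga-Barranco; see [Q2, §2]. The conclusion of Step 3 is in [Q1], and the tensor $\Omega$ is used in [Q1, OQ1]. The frame bundle method is É. Cartan's, and the sign argument imitates the usual proof that symmetric spaces have parallel curvature.

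### Tools and conventions

Besides textbook Lie theory, differential geometry and Poincaré recurrence, we use three classical facts.

**(F1)** In an algebraic representation of a real algebraic group, each orbit map is open onto its orbit, taken with the subspace topology [Z1, Theorems 3.1.3 and 2.1.14]. Each stabilizer has finitely many connected components [Wh].

**(F2)** On a simply connected manifold, a $\mathfrak g$-valued one-form with $d\omega+\frac12[\omega,\omega]=0$ equals $f^{-1}df$ for some smooth map $f$ to $G$ [Sh, Chapter 3].

**(F3)** Suppose that a homomorphism from a finite-dimensional Lie algebra to the vector fields on a manifold sends some basis to complete fields. Then it integrates to an action of the simply connected group [Pa, Chapter IV]; see also [Lo, Proposition 8 and Theorem 9].

For a left action on a manifold $Q$, we write $Z_Q(x)=\frac{d}{dt}\big|_{0}\exp(-tZ)x$. With this sign, $Z\mapsto Z_Q$ is a Lie algebra homomorphism, and $g_*Z_Q=(\operatorname{Ad}(g)Z)_Q$.

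## 2. Two lemmas

Regard $V$ as the space of quaternionic column vectors, with scalars on the right. Put
$$v^\dagger=\bar v^{\,t}\operatorname{diag}(I_k,-I_l),\qquad \langle v,w\rangle=\operatorname{Re}v^\dagger w,\qquad \mu(v,w)=wv^\dagger-vw^\dagger\in\mathfrak g .$$
For $\epsilon=\pm1$, let $H_\epsilon$ be the unitary group of the form $v^\dagger w+\epsilon\bar st$ on $V\oplus\mathbb H$. These are the two groups $H$. The decomposition of $\mathfrak h$ is
$$X+q+v=\begin{pmatrix}X&v\\-\epsilon v^\dagger&q\end{pmatrix},\qquad X\in\mathfrak g,\quad q\in\mathfrak k=\operatorname{Im}\mathbb H,\quad v\in V.$$
Matrix multiplication gives $\operatorname{Ad}(g,a)v=gva^{-1}$ for $(g,a)\in G\times K$, as well as $[V,V]\subset\mathfrak g\oplus\mathfrak k$ and
$$[v,w]_{\mathfrak g}=\epsilon\mu(v,w),\qquad \beta(v,w)=\epsilon\langle v,w\rangle,\qquad \beta(\mu(v,w),X)=\langle Xv,w\rangle. \tag{1}$$

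**Lemma 1.** *Let $n\ge1$.*

*(a) The real $\mathfrak g$-module $V$ is irreducible, and its endomorphisms are the right multiplications by quaternions. Every invariant symmetric form on $V$ is a multiple of $\langle\,,\rangle$. Every equivariant map $\Lambda^2V\to\mathfrak g$ is a multiple of $\mu$.*

*(b) The group of real linear maps of $V$ preserving both $\langle\,,\rangle$ and $\mu$ is $K$.*

*(c) If $n\ge3$, every real $\mathfrak g$-module of dimension at most $4n$ is trivial or isomorphic to $V$.*

*Proof.* Let $U=\mathbb C^{2n}$ be the standard module of $\mathfrak g_{\mathbb C}=\mathfrak{sp}(2n,\mathbb C)$. Then $V$ is $U$ viewed as a real module, $V_{\mathbb C}\cong U\oplus U$, and $\mathfrak g_{\mathbb C}\cong S^2U$.

(a) By Schur's lemma, $\operatorname{End}_{\mathfrak g}V$ has dimension four, so it consists of the right multiplications. It is a division algebra, so $V$ is irreducible. The invariant bilinear forms are therefore $\langle v,wq\rangle$ with $q\in\mathbb H$, and these are symmetric only for real $q$. Finally,
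$$\Lambda^2V_{\mathbb C}\cong S^2U\oplus(\Lambda^2U)^{\oplus3}.$$
Since $\dim\Lambda^2U<\dim S^2U$, the irreducible module $\mathfrak g_{\mathbb C}$ occurs exactly once.

(b) By the last identity in (1), an orthogonal map preserves $\mu$ exactly when it commutes with $\mathfrak g$. Now apply (a).

(c) Consider an irreducible complex module with highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. A dominant weight $\nu$ occurs in it whenever $\lambda-\nu$ is a sum of positive roots [Hu, §21.3]. Here this means that the partial sums of $\lambda-\nu$ are nonnegative and the total sum is even.

Put $|\lambda|=\sum\lambda_i$. The weight $(1^r,0^{n-r})$ thus occurs whenever $r\le\min(n,|\lambda|)$ and $r\equiv|\lambda|\pmod 2$. Its Weyl orbit has $2^r\binom nr$ elements. If $|\lambda|\ge2$, taking $r=0,2$ or $r=1,3$ shows that the dimension is at least
$$1+4\binom n2\qquad\text{or}\qquad 2n+8\binom n3 .$$
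Both numbers exceed $4n$.

Hence a nontrivial real module $W$ of dimension at most $4n$ satisfies $U\subset W_{\mathbb C}$. Over $\mathbb R$ this reads $V\subset W\oplus W$. Since $V$ is irreducible of dimension $4n$, we get $W\cong V$. ∎

From here to the end of Section 3, assume the hypotheses of Theorem A.

**Lemma 2.** *Let $F\subset TM$ be a $G$-invariant subbundle. Let $\tau$ be a finite list of smooth $G$-invariant sections of tensor products of $F,F^*,\mathfrak g,\mathfrak g^*$, where $\mathfrak g$ carries the adjoint action. Then, for almost every $x$, the space $F_x$ has a $\mathfrak g$-module structure for which $\tau_x$ is invariant.*

*Proof.* The algebra $\mathfrak g$ contains nonzero nilpotent matrices, such as $v\,\mathbf i\,v^\dagger$ for a null vector $v\ne0$. They span an ideal, so $\mathfrak g$ has a basis of nilpotent matrices. By Poincaré recurrence, almost every $x$ has the following property: for each $X$ in this basis, there are $t_j\to\infty$ with $x_j=\exp(t_jX)x\to x$.

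Fix such $x$ and $X$, and trivialize $F$ near $x$. The derivative of $\exp(t_jX)$, from $F_x$ to $F_{x_j}$, becomes an element $A_j\in GL(F_x)$. The group $L=\mathbb R\times GL(F_x)$ acts algebraically on the tensors at $x$, with $t\in\mathbb R$ acting on $\mathfrak g$ by $\operatorname{Ad}\exp(tX)$. Invariance of $\tau$ gives
$$(t_j,A_j)\tau_x=\tau_{x_j}\longrightarrow\tau_x .$$
By (F1), we have $(t_j,A_j)\tau_x=\delta_j\tau_x$ for some $\delta_j$ tending to the identity of $L$. The stabilizer of $\tau_x$ contains the elements $\delta_j^{-1}(t_j,A_j)$, so its projection to $\mathbb R$ is unbounded. It has finitely many components, so its Lie algebra projects onto $\mathbb R$.

Let $\mathfrak s\subset\mathfrak g\oplus\mathfrak{gl}(F_x)$ be the subalgebra annihilating $\tau_x$. We have shown that the image of $\mathfrak s\to\mathfrak g$ contains every $X$ in our basis. By Levi's theorem this surjection has a homomorphic section $X\mapsto(X,\rho(X))$. The representation $\rho$ is the required module structure. ∎

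## 3. Proof of Theorem A

### Step 1. The orbits are nondegenerate

Apply Lemma 2 to $F=TM$, with the metric $m$ and the tensor $X\mapsto X_M$. For almost every $x$, the map $X\mapsto X_M(x)$ is a homomorphism of modules, so it is zero or injective. It also pulls $m_x$ back to an invariant form on $\mathfrak g$. Since $\mathfrak g_{\mathbb C}$ is simple,
$$m_x(X_M,Y_M)=c(x)\,\beta(X,Y). \tag{2}$$
By continuity, (2) holds everywhere. The function $c$ is continuous and $G$-invariant, so it is constant because there is a dense orbit.

The action is nontrivial, so $X\mapsto X_M(x)$ is nonzero on a nonempty open set, and hence injective at some point. If $c=0$, its image there would be a totally isotropic subspace of dimension $n(2n+1)>\frac12\dim M$, which is impossible. Thus $c\neq0$.

By (2), the action is everywhere locally free and the orbits are nondegenerate. Their orthogonal complement $E$ is a $G$-invariant nondegenerate subbundle of rank at most $4n$. We call vectors in $E$, and curves tangent to $E$, *horizontal*. A geodesic $\gamma$ that starts horizontally stays horizontal, since $m(\dot\gamma,X_M)$ is constant for each Killing field $X_M$.

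### Step 2. The integrability tensor is parallel

Define a $\mathfrak g$-valued one-form by $\omega(X_M)=X$ and $\omega|_E=0$. For sections $u,u'$ of $E$, put
$$\Omega(u,u')=\omega([u,u']).$$
This is a $G$-invariant section of $\Lambda^2E^*\otimes\mathfrak g$.

Let $D$ be the connection on $E$ obtained by orthogonally projecting the Levi-Civita connection $\nabla$. It is $G$-invariant and preserves $m|_E$. Let $D\Omega$ denote the derivative of $\Omega$ *in horizontal directions*:
$$(D\Omega)(u,u',u'')=u\big(\Omega(u',u'')\big)-\Omega(D_uu',u'')-\Omega(u',D_uu'').$$
It is a $G$-invariant section of $(E^*)^{\otimes3}\otimes\mathfrak g$.

Apply Lemma 2 to $F=E$ and $\tau=(m|_E,\Omega,D\Omega)$. By Lemma 1(c), there are two possibilities at almost every $x$.

- The module $E_x$ is trivial. Then $\Omega_x$ and $(D\Omega)_x$ vanish, because $\mathfrak g$ has no nonzero invariant vector.
- The module $E_x$ is isomorphic to $V$. Then $(D\Omega)_x$ is a $G$-equivariant map $V^{\otimes3}\to\mathfrak g$. The element $-1\in G$ acts as $-1$ on the source and trivially on the target, so $(D\Omega)_x=0$.

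By continuity, $D\Omega=0$ everywhere. Thus *$D$-parallel transport along horizontal curves preserves both $m|_E$ and $\Omega$.*

### Step 3. If $\Omega=0$, the universal cover splits

Suppose that $\Omega$ vanishes identically. For sections $u,u'$ of $E$ we have
$$d\omega(X_M,Y_M)=-[X,Y],\qquad d\omega(X_M,u)=0,\qquad d\omega(u,u')=0,$$
where the middle identity holds because $E$ is invariant. Hence $d\omega+\frac12[\omega,\omega]=0$.

Lift the action and $\omega$ to $\widetilde M$. By (F2), $\omega=f^{-1}df$ for a submersion $f:\widetilde M\to G$. Integrating $\omega(X_M)=X$ gives $f(gx)=f(x)g^{-1}$. Put $N=f^{-1}(e)$, so that $TN=E|_N$. The equivariant map
$$G\times N\to\widetilde M,\qquad (g,y)\mapsto gy,$$
has the smooth inverse $x\mapsto(f(x)^{-1},f(x)x)$. By (2) and the invariance of $m$ and $E$, it is an isometry for the metric $c\beta\oplus m|_N$. The factor $N$ is complete and simply connected because the product is. This is conclusion 1.

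### Step 4. If $\Omega\ne0$, there is a bundle of adapted frames

Assume from now on that $\Omega$ is not identically zero. By Step 2, there is a point $x_0$ with $\Omega_{x_0}\neq0$ and a module isomorphism $p_0:V\to E_{x_0}$. By Lemma 1(a), we can rescale $p_0$ so that $p_0^*\Omega=\epsilon\mu$ with $\epsilon=\pm1$. Take $H=H_\epsilon$. By the same lemma, $p_0^*m=b\beta|_V$ for some $b\ne0$.

A *frame* at $x$ is a linear isomorphism $p:V\to E_x$. Let $P_x$ be the set of frames at $x$ such that
$$m(pv,pw)=b\,\beta(v,w),\qquad \Omega(pv,pw)=[v,w]_{\mathfrak g}\qquad(v,w\in V). \tag{3}$$
Let $P=\bigcup_xP_x$, with projection $\pi:P\to M$. It contains $p_0$.

An element $\alpha=(g,a)\in G\times K$ acts on frames by
$$\alpha\cdot p=dg\circ p\circ\operatorname{Ad}(\alpha)^{-1}|_V .$$
This action preserves $P$, because $\Omega$ and $\mu$ are equivariant. By Lemma 1(b), $K$ acts simply transitively on each nonempty $P_x$. By Step 2, parallel transport along horizontal curves also preserves $P$.

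Fix any $x\in M$. The map $(X,u)\mapsto\exp(X)\operatorname{Exp}_x(u)$ is a diffeomorphism from a neighbourhood of $0$ in $\mathfrak g\oplus E_x$ to a neighbourhood of $x$. Given a frame $p$ at $x$, transport it along $t\mapsto\operatorname{Exp}_x(tu)$, $0\le t\le 1$, and then apply $\exp(X)$. This defines a smooth local frame field $s_p$.

For each $y$ in this neighbourhood, $p\mapsto s_p(y)$ maps $P_x$ bijectively onto $P_y$. So the set of points with $P_x\neq\emptyset$ is open and closed, and therefore equals $M$. The local sections $s_p$ make $P$ a smooth principal $K$-bundle over $M$. In particular, $P$ is connected.

We now attach a vector field $Z_P$ on $P$ to each $Z\in\mathfrak h$, linearly in $Z$.

- For $Z\in\mathfrak g\oplus\mathfrak k$, take the field of the action above. It is complete.
- For $v\in V$, let $v_P(p)$ be the lift of $pv$ defined by the connection $D$. Its integral curve through $p$ is the parallel transport $p(t)$ along the horizontal geodesic $\gamma$ with $\dot\gamma(0)=pv$. Indeed, $\dot\gamma(t)=p(t)v$ because both sides are $D$-parallel. Hence $v_P$ is tangent to $P$, and it is complete because $M$ is.

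The fields from $\mathfrak k$ span the tangent spaces to the fibres, while
$$d\pi(X_P)=X_M\quad(X\in\mathfrak g),\qquad d\pi(v_P(p))=pv\quad(v\in V). \tag{4}$$
So $Z\mapsto Z_P(p)$ is an isomorphism $\mathfrak h\to T_pP$ for every $p$.

### Step 5. These fields have the brackets of $\mathfrak h$

An element $\alpha=(g,a)$ takes parallel frames to parallel frames, and $dg(pv)=(\alpha\cdot p)(\operatorname{Ad}(\alpha)v)$. Therefore $\alpha_*Z_P=(\operatorname{Ad}(\alpha)Z)_P$ for $Z\in V$. The same identity is automatic for $Z\in\mathfrak g\oplus\mathfrak k$. Differentiating it gives
$$[Y_P,Z_P]=[Y,Z]_P\qquad(Y\in\mathfrak g\oplus\mathfrak k,\ Z\in\mathfrak h). \tag{5}$$

It remains to compute $[v_P,w_P]$ for $v,w\in V$. Fix $p\in P_x$ and write $s=s_p$. By construction, $v_P(p)=ds(pv)$, and $D_u(sv)=0$ for all $u\in E_x$.

For $f\in C^\infty(M)$, the function $w_P(f\circ\pi)$ pulls back under $s$ to $(sw)f$. Differentiating along $pv$ and antisymmetrizing gives
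$$d\pi\big([v_P,w_P](p)\big)=[sv,sw](x).$$
Since $\nabla$ is torsion-free, the $E$-component of this vector is $D_{pv}(sw)-D_{pw}(sv)=0$. Its image under $\omega$ is $\Omega(pv,pw)=[v,w]_{\mathfrak g}$. By (4), the fields $[v_P,w_P]$ and $[v,w]_P$ therefore have the same projection to $M$. Hence
$$[v_P,w_P]=[v,w]_P+\kappa(v,w)_P \tag{6}$$
for smooth functions $\kappa(v,w):P\to\mathfrak k$.

Bracket (6) with $z_P$, where $z\in V$, and use (5). Since $[q,z]=-zq$ for $q\in\mathfrak k$, we obtain, modulo vectors tangent to the fibres,
$$[[v_P,w_P],z_P]\equiv[[v,w],z]_P-\big(z\,\kappa(v,w)\big)_P .$$
Sum cyclically. The Jacobi identities for vector fields and for $\mathfrak h$ leave, at every point of $P$,
$$z\,\kappa(v,w)+v\,\kappa(w,z)+w\,\kappa(z,v)=0 .$$
Given $v$ and $w$, we can choose $z\notin v\mathbb H+w\mathbb H$, because $n\ge3$. This forces $\kappa(v,w)=0$. Thus $Z\mapsto Z_P$ is a Lie algebra homomorphism.

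### Step 6. Integration

By (F3), the fields $Z_P$ come from a left action of $H$ on $P$. It extends the action of the connected group $G\times K$, since the generating fields agree. Every orbit is open and $P$ is connected, so the action is transitive. As $\dim P=\dim H$, we have $P=H/\Gamma$ with $\Gamma$ discrete. Consequently
$$M=K\backslash P=K\backslash H/\Gamma,$$
and $G$ acts by left translation. By (2), (3) and (4), the metric is $m_{c,b}$.

Finally, fix a basis of $\mathfrak h$, and take the density on $P$ that equals $1$ on the corresponding fields. It is $H$-invariant because $\det\operatorname{Ad}=1$ on $H$. By (2), (3) and (4), its integral over the compact fibres of $\pi$ is a constant multiple of the volume density of $M$. So $H/\Gamma$ has finite invariant volume, and $\Gamma$ is a lattice. This is conclusion 2, and Theorem A is proved. ∎

If the data are analytic, so are the isometries in Theorem A, since an isometry is linear in normal coordinates.

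## 4. Supplement: the isometry group of the model

In [SM, Theorem 1.1] it is shown that $\operatorname{Iso}(K\backslash H)$ has finitely many components, with identity component $(G\times H)/\{\pm(1,1)\}$. The Ricci tensor gives the whole group directly. In this section $k,l\ge0$ and $n\ge1$, and the metric is $m_{1,1}$, a constant multiple of the one in [SM].

**Theorem B.** *The action $(g,h)\cdot Ky=Kgyh^{-1}$ induces an isomorphism*
$$(G\times H)/\{\pm(1,1)\}\cong\operatorname{Iso}(K\backslash H).$$

*Proof.* Write $|Z|^2=\beta(Z,Z)$. O'Neill's formula for the submersion $H\to K\backslash H$ [ON, Chapters 7 and 11] gives
$$\beta(R(Y,Z)Z,Y)=\tfrac14|[Y,Z]|^2+\tfrac34|[Y,Z]_{\mathfrak k}|^2\qquad(Y,Z\in\mathfrak g\oplus V).$$
Let $B$ be the Killing form of $\mathfrak h$, which is a multiple of $\beta$. Let $q_1,q_2,q_3$ be the orthonormal basis $\sqrt2\,\mathbf i,\sqrt2\,\mathbf j,\sqrt2\,\mathbf k$ of $\mathfrak k$, and put $C(Z)=\sum_i|[q_i,Z]|^2$. Then $C(X+v)=6|v|^2$.

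The trace of $|[Y,Z]|^2$ over $Y\in\mathfrak g\oplus V$ is $-B(Z,Z)-C(Z)$. The trace of $|[Y,Z]_{\mathfrak k}|^2=\sum_i\beta(Y,[Z,q_i])^2$ is $C(Z)$. Hence, as in the compact case [WZ],
$$\operatorname{Ric}(Z,Z)=-\tfrac14B(Z,Z)+\tfrac12C(Z).$$
So $\mathfrak g$ and $V$ are eigenspaces of the Ricci endomorphism, with eigenvalues differing by $3$. Every isometry therefore preserves the two corresponding distributions. It also preserves the integrability tensor of the second one, which is $\pm\mu$ at the base point.

Let $\varphi$ be an isometry. After composing with a right translation, assume that it fixes the base point. Its differential there is a pair $(\sigma,T)\in O(\mathfrak g)\times O(V)$ with $\mu(Tv,Tw)=\sigma\mu(v,w)$. By (1), this says that $\sigma(X)=TXT^{-1}$.

Thus $T$ normalizes $\mathfrak g$, and hence also its commutant, the quaternions. All automorphisms of the real algebra $\mathbb H$ are inner, so $T$ is the product of an element of $K$ and an $\mathbb H$-linear orthogonal map. That is, $Tv=gva^{-1}$ for some $(g,a)\in G\times K$. Now $\varphi$ and $Ky\mapsto Kgy(ga)^{-1}$ have the same value and differential at the base point, so they are equal.

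Finally, $(g,h)$ acts trivially exactly when $yhy^{-1}\in Kg$ for all $y\in H$. In that case $h$ lies in a proper closed normal subgroup of $H$, so $h=\pm1$, and $g$ has the same sign. Both pairs $\pm(1,1)$ do act trivially. ∎

**Corollary** (compare [SM, Theorem 1.2]). *Let $G$ act faithfully and isometrically on a pseudo-Riemannian manifold $M'$ of finite volume with universal cover $K\backslash H$. Suppose that the lifted action commutes with right translations. Then $M'=K\backslash H/\Gamma$ for a lattice $\Gamma$, and $G$ acts by left translation through an automorphism of $G$.*

*Proof.* The normalizer of $K$ in $H$ preserves the fixed space $V\subset V\oplus\mathbb H$ of $K$, so it equals $G\times K$. The diffeomorphisms commuting with right translations are therefore the left translations by $G$. So the lifted action is given by an injective homomorphism $G\to G$, which is an automorphism.

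Deck transformations commute with the lifted action. By Theorem B, each is represented by a pair $(\pm1,h)$, and so is a right translation. They form a discrete subgroup $\Gamma\subset H$, which is a lattice by the volume argument of Step 6. ∎
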